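\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\sfX}{\mathsf X}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[Hamilton--Jacobi PDEs with nonlinear mobility]{Hamilton--Jacobi PDEs for hydrodynamic fluctuations: nonlinear mobilities in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hamilton--Jacobi equations on probability measures, nonlinear mobility, controlled porous medium and fast diffusion equations, measure initial data.}

\begin{abstract}
Feng, Mikami and Zimmer proved well-posedness of a Hamilton--Jacobi equation for probability measures on the circle, with logarithmic diffusion and constant mobility. We extend their theorem to tori of every dimension and to density-dependent mobilities, without assuming concavity of the mobility or geodesic convexity of the entropy. The first part of the paper proves a comparison principle. The second constructs the solution by optimal control, and rests on a uniqueness theorem for the controlled diffusion started from an arbitrary probability measure. The third shows that our growth condition is sharp. For diffusion and mobility proportional to $\rho^q$, $q>0$, in dimension $d$, there is a unique continuous solution for every continuous right-hand side if and only if $q>1-2/d$.
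\end{abstract}
\maketitle

\section{Introduction}

\subsection{An overview}

Consider a particle system with hydrodynamic limit $\partial_t\rho=\Delta\Phi(\rho)$ and mobility $m(\rho)$. Its large fluctuations are described, at least formally \cite{BDGJL}, by the Hamiltonian
\begin{equation}\label{H}
H(\rho,\varphi)=\langle\Delta\Phi(\rho),\varphi\rangle+\frac12\int m(\rho)|\nabla\varphi|^2dx .
\end{equation}
The analytic input to the large deviation method of Feng and Kurtz \cite{FK06} is well-posedness of
\begin{equation}\label{HJ}
f-\alpha Hf=h,\qquad Hf(\rho):=H\Big(\rho,\frac{\delta f}{\delta\rho}\Big).
\end{equation}
Feng, Mikami and Zimmer \cite[Theorem 1.2]{FMZ} treated the Carleman gas, for which the space is a circle, $\Phi=\frac12\log$ and $m=1$. They proved that \eqref{HJ} has exactly one continuous viscosity solution and identified it with a value function. We prove this statement for a class of pairs $(\Phi,m)$ in every dimension, and we find the exponent at which it stops being true.

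The proof in \cite{FMZ} doubles the variables with the $H_{-1}$ distance. When $m$ is constant, this distance measures the cost of the control and is also contracted by the diffusion. The same mechanism underlies the Hilbert space theory of Tataru \cite{Ta} and Crandall and Lions \cite{CL}, and the work of Feng and Katsoulakis \cite{FK09}. Its most general form is due to Conforti, Kraaij and Tonon \cite{CKT1,CKT2}, who prove comparison for controlled gradient flows that satisfy an evolution variational inequality on a geodesic space. With Tamanini \cite{CKTT}, they obtain existence in the Wasserstein case $m(\rho)=\rho$ under McCann's condition. Comparison results from mean field control, such as \cite{DS}, likewise concern controls that act through a velocity field and hence a linear mobility.

For nonlinear $m$, the candidate distance is that of Dolbeault, Nazaret and Savar\'e \cite{DNS}, and its use is proposed as future work in \cite{CKT1}. That route requires $m$ to be concave and a generalized McCann condition to hold \cite{CLSS}. We need neither assumption. To our knowledge, no comparison principle was previously available for mobilities such as $\rho^q$ with $q>1$, even on the circle.

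We compare sub- and super-solutions directly with the value function. Trajectories are built from the viscosity inequalities by proximal aiming, a method from nonsmooth control theory \cite{CLSW}; see \cite{AV} for related bounds in the Wasserstein space. We combine it with the entropy penalization of \cite{FK06,FK09}. This reduces the problem to uniqueness for a controlled diffusion, known as the skeleton equation.

For $m=\Phi$ and initial data of finite entropy, Fehrman and Gess \cite{FG} proved uniqueness, $L^1$ contraction and stability for the skeleton equation. Their class contains $\Phi=\rho^q$, $q\ge1$. Fehrman, Gess and Heydecker \cite{FGH} removed a convexity assumption and treated the whole space. These results are the closest predecessors of Section~\ref{sec:exist}, and we follow their strategy of mollifying and controlling the error by the entropy dissipation. However, a value function that is continuous on all probability measures calls for a theory with arbitrary measures as initial data. We also need the fast diffusion range. Theorem~\ref{PDE} provides both. It uses the idea of comparing potentials, which goes back to Pierre's uniqueness theorem \cite{Pi} for the equation without control. The main new work is to make this idea tolerate a control that is only square integrable.

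\subsection{The setting}

Let $\cO=\R^d/\mathbb Z^d$, and let $\sfX=\mathcal P(\cO)$ carry the narrow topology, in which it is compact and metrizable. Except in Theorem~\ref{sharp} and Section~\ref{sec:sharp}, we assume the following.

\begin{condition}\label{cond}
One of the two alternatives below holds.
\begin{itemize}
\item[(L)] $d=1$, $\Phi(r)=\frac12\log r$ and $m(r)=1$.
\item[(P)] $d\ge1$, and $\Phi,m\in C[0,\infty)\cap C^\infty(0,\infty)$ are positive on $(0,\infty)$. There are $K\ge2$ and $q>\max\{0,1-2/d\}$ such that, for $r>0$ and $\lambda\ge1$,
\begin{gather*}
K^{-1}\Phi\le r\Phi'\le K\Phi,\qquad K^{-1}\Phi\le m\le K\Phi,\\
r|m'|+r^2|\Phi''|\le K\Phi,\qquad \Phi(\lambda r)\ge K^{-1}\lambda^q\Phi(r).
\end{gather*}
\end{itemize}
\end{condition}

Case (L) is the model of \cite{FMZ}. Case (P) includes the zero-range relation $m=2\Phi$ when $\Phi$ is smooth, $\Phi(0)=0$, $\Phi'$ lies between positive constants and $r\Phi''$ is bounded. Our main example is the power family
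\begin{equation}\label{power}
m(r)=r^q,\qquad \Phi(r)=\frac{r^q}{2q}\quad(q>0),\qquad \Phi(r)=\frac12\log r\quad(q=0).
\end{equation}
Diffusions of this form arise from Carleman models with a density-dependent collision rate \cite{LT}. The family satisfies (P) when $q>\max\{0,1-2/d\}$.

Put $\sigma=\sqrt m$. The controlled equation associated with \eqref{H} is
\begin{equation}\label{CPDE}
\partial_t\rho=\Delta\Phi(\rho)+\dv\big(\sigma(\rho)\eta\big),\qquad\rho(0)=\mu\in\sfX .
\end{equation}
For $\alpha>0$ and $h\in C(\sfX)$, the value function is
\begin{equation}\label{value}
R_\alpha h(\mu)=\sup_\eta\int_0^\infty e^{-t/\alpha}\Big(\frac{h(\rho(t))}\alpha-\frac12\|\eta(t)\|_2^2\Big)dt .
\end{equation}
Here $\eta$ ranges over vector fields with $\int_0^\infty e^{-t/\alpha}\|\eta\|_2^2dt<\infty$, and $\rho$ solves \eqref{CPDE} on every bounded interval in the sense of Definition~\ref{weak}.

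\subsection{Notations and definitions}

We identify absolutely continuous measures with their densities. We write $\|\cdot\|_r$ for the norm of $L^r(\cO)$, and $\langle\cdot,\cdot\rangle$ for duality pairings and $L^2$ products. Positive constants $c,C$ may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$.

Define $U$ and $W$ by
\[
U''=2\Phi'/m,\quad U(1)=U'(1)=0,\qquad W'=\sigma U'',
\]
with $W=\log$ in the logarithmic case and $W(0)=0$ otherwise. Then $rU''\asymp1$. Under (P) we also put $\beta=\Phi^{-1}$, and we have
\begin{equation}\label{comp}
W\asymp rW'\asymp\sigma\asymp\sqrt\Phi,\qquad
\lambda^{1/K}\beta(z)\le\beta(\lambda z)\le\lambda^K\beta(z)\quad(\lambda\ge1).
\end{equation}
Since $q>1-2/d$, we can fix an exponent $p$ with
\begin{equation}\label{p}
\max\{2,2/q\}<p<\infty,\qquad p(d-2)<2d .
\end{equation}

The entropy and the Fisher information are
\[
S(\rho)=\int_\cO U(\rho)\,dx,\qquad I(\rho)=\|\xi(\rho)\|_2^2,\qquad\text{where }\xi(\rho)=\nabla W(\rho).
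\]
Both are $+\infty$ if $\rho$ has no density, and $I(\rho)=+\infty$ unless $W(\rho)\in H^1(\cO)$. The function $S$ is nonnegative, convex and lower semicontinuous, and $\{S<\infty\}$ is dense in $\sfX$.

If $I(\rho)<\infty$, then $\nabla\Phi(\rho)=\frac12\sigma(\rho)\xi(\rho)$. Thus \eqref{CPDE} reads $\partial_t\rho=\dv J$, where
\[
J=J(\rho,\eta)=\sigma(\rho)\big(\tfrac12\xi(\rho)+\eta\big).
\]
By Lemma~\ref{static}, there is $\vartheta\in(0,1)$ such that
\begin{equation}\label{flux}
\|\sigma(\rho)\|_2^2\le C(1+I(\rho))^\vartheta,\qquad
\|J\|_1\le C\big(1+I(\rho)+\|\eta\|_2^2\big)^{(1+\vartheta)/2}.
\end{equation}

\begin{definition}\label{weak}
Let $\eta\in L^2((0,T)\times\cO;\R^d)$. A weak solution of \eqref{CPDE} on $[0,T]$ is a curve $\rho\in C([0,T];\sfX)$ with $\rho(0)=\mu$ such that, for $0<s<t\le T$ and $\varphi\in C^\infty(\cO)$,
\[
\int_s^tI(\rho)\,dr<\infty,\qquad
\langle\rho(t)-\rho(s),\varphi\rangle=-\int_s^t\langle J(\rho,\eta),\nabla\varphi\rangle\,dr .
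\]
\end{definition}

\subsection{A well-posedness theory: upper and lower Hamiltonians}

Let $D$ consist of the cylindrical functions
\[
\psi(\rho)=\Psi(\langle\rho,\varphi_1\rangle,\dots,\langle\rho,\varphi_n\rangle),\qquad\Psi\in C^2(\R^n),\quad\varphi_i\in C^\infty(\cO),
\]
and write $\psi'(\rho)=\sum_i(\partial_i\Psi)\varphi_i$. For $f=\psi+\delta S$, $\delta\in\R$, $I(\rho)<\infty$ and $\eta\in L^2(\cO;\R^d)$, put
\[
\grad f(\rho)=\sigma(\rho)\nabla\psi'(\rho)+\delta\xi(\rho),\qquad
A^\eta f(\rho)=-\big\langle\grad f(\rho),\tfrac12\xi(\rho)+\eta\big\rangle .
\]
The operator in \eqref{HJ} is then
\begin{equation}\label{Hdef}
Hf=-\tfrac12\langle\grad f,\xi\rangle+\tfrac12\|\grad f\|_2^2
=\max_\eta\big(A^\eta f-\tfrac12\|\eta\|_2^2\big),
\end{equation}
and the maximum is attained at $\eta=-\grad f$. We define two operators with domains
\[
D(H_0)=\{\psi+\delta S:\psi\in D,\ 0<\delta<1\},\qquad D(H_1)=-D(H_0).
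\]
On $\{I<\infty\}$ both are given by \eqref{Hdef}. Elsewhere $H_0f_0=-\infty$ and $H_1f_1=+\infty$. We use the following form of the viscosity inequalities, as in \cite{FMZ}.

\begin{definition}\label{visc}
A bounded function $\overline f$ on $\sfX$ is a sub-solution of \eqref{HJ} if, for each $f_0\in D(H_0)$, some maximum point $\rho$ of $\overline f-f_0$ satisfies
\[
(\overline f-h)(\rho)\le\alpha H_0f_0(\rho).
\]
A bounded function $\underline f$ is a super-solution if, for each $f_1\in D(H_1)$, some minimum point $\rho$ of $\underline f-f_1$ satisfies
\[
(\underline f-h)(\rho)\ge\alpha H_1f_1(\rho).
\]
A solution is a function with both properties. It is strong if the inequalities hold at all such extremum points.
\end{definition}

\begin{theorem}\label{main}
Assume Condition~\ref{cond}. For every $\alpha>0$ and $h\in C(\sfX)$, equation \eqref{HJ} has exactly one solution $f\in C(\sfX)$. It is a strong solution, and $f=R_\alpha h$.
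\end{theorem}

The definitions of $S$, $I$, $H_0$ and $H_1$ make sense for the whole family \eqref{power}. In the range excluded by (P), the conclusion fails.

\begin{theorem}\label{sharp}
Let $d\ge3$, and let $\Phi,m$ be given by \eqref{power} with $0\le q\le1-2/d$. Suppose that $h\in C(\sfX)$ does not attain its maximum at the uniform measure. Then, for every $\alpha>0$, equation \eqref{HJ} has no solution in $C(\sfX)$.
\end{theorem}

The two theorems decide well-posedness in $C(\sfX)$ for \eqref{power} for all $d\ge1$ and $q\ge0$, except for the pair $(d,q)=(2,0)$, which we leave open. We do not address the convergence of particle Hamiltonians, which is discussed informally in \cite[Section 4]{FMZ}.

The test functions in \cite{FMZ} are squared $H_{-1}$ distances, which are specific to constant mobility. In case (L), the weak solutions constructed there satisfy Definition~\ref{weak}, so by Theorem~\ref{PDE} the two value functions agree. Hence a continuous function is a solution in the sense of \cite{FMZ} if and only if it is one in the sense of Definition~\ref{visc}.

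Sections~\ref{sec:cmp} and~\ref{sec:exist} prove Theorem~\ref{main}, and Section~\ref{sec:sharp} proves Theorem~\ref{sharp}. The appendix contains two lemmas on densities with finite Fisher information.

\section{The comparison principle}\label{sec:cmp}

\begin{theorem}\label{CMP}
Let $\overline f$ be a sub-solution of \eqref{HJ} with right-hand side $h_0\in C(\sfX)$, and let $\underline f$ be a super-solution with right-hand side $h_1\in C(\sfX)$. Then $\overline f\le R_\alpha h_0$ and $\underline f\ge R_\alpha h_1$ on $\{S<\infty\}$. In particular,
\[
\sup_{\{S<\infty\}}(\overline f-\underline f)\le\sup_\sfX(h_0-h_1).
\]
If $\overline f$ and $\underline f$ are continuous, the supremum on the left may be taken over $\sfX$.
\end{theorem}

For discontinuous functions the restriction to $\{S<\infty\}$ is necessary, because Definition~\ref{visc} does not involve the other values. We first establish semicontinuity and closure properties, and then construct trajectories.

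\subsection{Semicontinuity and closure}

\begin{lemma}\label{semi}
Let $f_0=\psi+\delta S\in D(H_0)$, $f_1=-f_0$ and $\eta\in L^2(\cO;\R^d)$. Set $A^\eta f_1=+\infty$ on $\{I=\infty\}$. Then $H_0f_0$ is upper semicontinuous, $A^\eta f_1$ is lower semicontinuous, and
\[
H_0f_0\le C-cI,\qquad A^\eta f_1\ge cI-C .
\]
For fixed $\delta$, the constants are uniform when $\sup_\rho\|\nabla\psi'(\rho)\|_\infty$ and $\|\eta\|_2$ stay bounded.
\end{lemma}

\begin{proof}
On $\{I<\infty\}$ we have
\begin{align*}
H_0f_0&=-\tfrac{\delta(1-\delta)}2I+(\delta-\tfrac12)\langle\xi,\sigma\nabla\psi'\rangle+\tfrac12\|\sigma\nabla\psi'\|_2^2,\\
A^\eta f_1&=\tfrac\delta2I+\delta\langle\xi,\eta\rangle+\langle\sigma\nabla\psi',\tfrac12\xi+\eta\rangle .
\end{align*}
In each line, the terms after the first are $O((1+I)^{(1+\vartheta)/2})$. This gives the bounds. It therefore suffices to check semicontinuity along sequences on which $I$ is bounded. By Lemma~\ref{static}, $I$ is lower semicontinuous and the other terms converge along such sequences.
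\end{proof}

\begin{lemma}\label{closure}
Let Borel curves $\rho^n:[s,T]\to\sfX$ converge pointwise to $\rho$, with $\sup_n\int_s^TI(\rho^n)dt<\infty$. Let $\eta^n\rightharpoonup\eta$ in $L^2((s,T)\times\cO)$. Then $\int_s^TI(\rho)dt<\infty$, and $J(\rho^n,\eta^n)\rightharpoonup J(\rho,\eta)$ in $L^1((s,T)\times\cO)$.
\end{lemma}

\begin{proof}
The first claim follows from Fatou's lemma. Fix $v\in L^2(\cO;\R^d)$ and consider
\[
\|\sigma(\rho^n(t))-\sigma(\rho(t))\|_2^2\qquad\text{and}\qquad\langle\xi(\rho^n(t))-\xi(\rho(t)),v\rangle .
\]
After multiplication by $\mathbf 1_{\{I(\rho^n(t))\le L\}}$, both tend to zero for a.e.\ $t$, by Lemma~\ref{static}. The omitted times have measure at most $C/L$, so both tend to zero in measure. They are bounded in $L^{1/\vartheta}(s,T)$ and $L^2(s,T)$, respectively, and hence tend to zero in $L^1(s,T)$. Thus, in space-time $L^2$, $\sigma(\rho^n)$ converges strongly and $\frac12\xi(\rho^n)+\eta^n$ converges weakly.
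\end{proof}

\subsection{From viscosity inequalities to trajectories, and the comparison theorem}

\begin{lemma}\label{aim}
Let $\overline f,\underline f$ be as in Theorem~\ref{CMP}, and let $S(\mu)<\infty$, $T>0$ and $0<\delta\le\frac14$.
\begin{enumerate}
\item[(a)] There are a control $\eta$ and a weak solution $\rho$ starting at $\mu$ such that
\begin{multline*}
\overline f(\mu)-\delta S(\mu)\le e^{-T/\alpha}\|\overline f\|_\infty\\
+\int_0^Te^{-t/\alpha}\Big(\frac{h_0(\rho)}\alpha-(\tfrac12-\delta)\|\eta\|_2^2\Big)dt .
\end{multline*}
\item[(b)] For every $\eta\in C([0,T];L^2)$, there is a weak solution $\rho$ with control $\eta$, starting at $\mu$, such that
\begin{multline*}
\underline f(\mu)+\delta S(\mu)\ge-e^{-T/\alpha}\|\underline f\|_\infty\\
+\int_0^Te^{-t/\alpha}\Big(\frac{h_1(\rho)}\alpha-(\tfrac12+\delta)\|\eta\|_2^2\Big)dt .
\end{multline*}
\end{enumerate}
In both cases $\int_0^TI(\rho)dt<\infty$.
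\end{lemma}

\begin{proof}
Set $(u,g,\kappa)=(\overline f,h_0,\frac12-\delta)$ in case (a), and $(u,g,\kappa)=(-\underline f,-h_1,-\frac12-\delta)$ in case (b). Put $w=u-\delta S$. We have
\begin{equation}\label{AS}
A^\eta S=-\tfrac12I-\langle\xi,\eta\rangle\le-\tfrac14I+\|\eta\|_2^2 .
\end{equation}
Apply Definition~\ref{visc} to $\pm(\psi+\delta S)$. For each $\psi\in D$, it gives a maximum point $\rho$ of $w-\psi$ with $I(\rho)<\infty$ and
\begin{equation}\label{key}
A^\eta\psi(\rho)\ge\alpha^{-1}(u-g)(\rho)+\tfrac\delta4I(\rho)+\kappa\|\eta\|_2^2 .
\end{equation}
This holds with $\eta=-\grad(\psi+\delta S)(\rho)$ in case (a), and with every $\eta$ in case (b).

\emph{Step 1: a discrete scheme.} Enumerate the real trigonometric basis as $(e_j)$, scaled so that $\sum_j\|e_j\|_{C^1}^2\le1$. The map $\pi\rho=(\langle\rho,e_j\rangle)_j$ is a homeomorphism of $\sfX$ onto a compact subset of $\ell^2$. Its truncations $\pi_n:\sfX\to\R^n\subset\ell^2$ converge to it uniformly. For $z\in\R^n$, put
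\[
\psi_z(\rho)=\tfrac n2|\pi_n\rho-z|^2,\qquad w_n(z)=\sup_\sfX(w-\psi_z)\le\|u\|_\infty .
\]
Let $\tau=T/N$ and $z_0=\pi_n\mu$, so that $w_n(z_0)\ge w(\mu)$. Given $z_i$, choose $(\rho_i,\eta_i)$ as in \eqref{key} for $\psi=\psi_{z_i}$, taking $\eta_i=\eta(i\tau)$ in case (b). Set
\[
b_i=\big(-\langle J(\rho_i,\eta_i),\nabla e_j\rangle\big)_{j\le n},\qquad z_{i+1}=z_i+\tau b_i .
\]
Then $A^{\eta_i}\psi_{z_i}(\rho_i)=n(\pi_n\rho_i-z_i)\cdot b_i$. Using $\rho_i$ as a competitor for $w_n(z_{i+1})$, we get
\begin{equation}\label{step}
w_n(z_{i+1})\ge w_n(z_i)+\tau A^{\eta_i}\psi_{z_i}(\rho_i)-\tfrac n2\tau^2|b_i|^2 .
\end{equation}

Along the scheme, the right side of \eqref{key} is at least $-\Lambda$, for some $\Lambda\ge0$ independent of $n$, $N$ and $i$. Suppose that
\begin{equation}\label{stay}
w_n(z_i)\ge w(\mu)-(\Lambda+1)i\tau
\end{equation}
for some $i<N$. Since $\psi_{z_i}(\rho_i)=w(\rho_i)-w_n(z_i)$, it follows that
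\begin{equation}\label{near}
|\pi_n\rho_i-z_i|^2\le C/n .
\end{equation}
In particular $z_i$ is bounded. Lemma~\ref{semi} and the viscosity inequality then bound $I(\rho_i)$; in case (b) we use $H_1f_1\ge A^0f_1$. Consequently $\|\eta_i\|_2+|b_i|\le B_n$, with $B_n$ independent of $N$ and $i$. Choose $N$ so that $\tau\le1/n$ and $\frac n2\tau B_n^2\le1/n$. By \eqref{step} and induction, \eqref{stay} holds for every $i\le N$.

\emph{Step 2: estimates and passage to the limit.} Insert \eqref{key} into \eqref{step} and use $u(\rho_i)\ge w_n(z_i)$. With $\lambda=(1+\tau/\alpha)^{-1}$, summation gives
\begin{equation}\label{sum}
\lambda^N\|u\|_\infty\ge w(\mu)+\sum_{i<N}\tau\lambda^{i+1}\Big(\frac\delta4I(\rho_i)+\kappa\|\eta_i\|_2^2-\frac{g(\rho_i)}\alpha-\frac1n\Big).
\end{equation}
Let $\rho^n,\eta^n$ be the piecewise constant interpolants, and let $z^n$ be the piecewise affine one. In case (a) $\kappa>0$, and in case (b) the controls are bounded. Hence \eqref{sum} bounds $\int_0^T(I(\rho^n)+\|\eta^n\|_2^2)dt$ uniformly in $n$.

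By \eqref{flux}, $|\dot z^n|\le\|J(\rho^n,\eta^n)\|_1$ is bounded in $L^{2/(1+\vartheta)}(0,T)$. So the curves $z^n$ are equicontinuous, and by \eqref{near}, $z^n-\pi\rho^n\to0$ uniformly. Along a subsequence, $\rho^n$ therefore converges uniformly to a continuous curve $\rho$ with $\rho(0)=\mu$, and $\eta^n$ converges weakly to some $\eta$. In case (b), it converges strongly to the prescribed control.

Lemma~\ref{closure} lets us pass to the limit in each coordinate of the equation for $z^n$. Since trigonometric polynomials are dense in $C^1(\cO)$, $\rho$ is a weak solution, and $\int_0^TI(\rho)dt<\infty$. The weights in \eqref{sum} converge uniformly to $e^{-t/\alpha}$. Dropping the term with $I$, and using weak lower semicontinuity in case (a), we obtain
\[
e^{-T/\alpha}\|u\|_\infty\ge w(\mu)+\int_0^Te^{-t/\alpha}\big(\kappa\|\eta\|_2^2-\alpha^{-1}g(\rho)\big)dt .
\]
This is the assertion in both cases.
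\end{proof}

We now use Theorem~\ref{PDE} below. Its proof relies on Lemmas~\ref{closure} and~\ref{aim}, but not on Theorem~\ref{CMP}.

\begin{proof}[Proof of Theorem~\ref{CMP}]
Fix $\mu$ with $S(\mu)<\infty$. The inequality in Lemma~\ref{aim}(a) bounds $\int_0^Te^{-t/\alpha}\|\eta\|_2^2dt$ independently of $\delta$ and $T$. Extending $\eta$ by zero, we find
\[
\overline f(\mu)\le R_\alpha h_0(\mu)+C(\delta+e^{-T/\alpha}).
\]
Hence $\overline f(\mu)\le R_\alpha h_0(\mu)$.

By uniqueness, the curve in Lemma~\ref{aim}(b) does not depend on $\delta$. So that inequality also holds with $\delta=0$. By stability and density, it extends to every square integrable control. Letting $T\to\infty$ and taking the supremum over $\eta$ gives $\underline f(\mu)\ge R_\alpha h_1(\mu)$.

Finally, $R_\alpha h_0-R_\alpha h_1\le\sup_\sfX(h_0-h_1)$ by \eqref{value}, and $\{S<\infty\}$ is dense.
\end{proof}

\section{Existence of solutions through optimal control of nonlinear diffusions with measure data}\label{sec:exist}

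\begin{theorem}\label{PDE}
For every $\mu\in\sfX$ and $\eta\in L^2((0,T)\times\cO;\R^d)$, equation \eqref{CPDE} has a unique weak solution. If $S(\mu)<\infty$, then $\int_0^TI(\rho)dt<\infty$. If $\mu^n\to\mu$ in $\sfX$ and $\eta^n\rightharpoonup\eta$ in $L^2$, then the corresponding solutions converge in $C([0,T];\sfX)$.
\end{theorem}

The proof occupies the next three subsections.

\subsection{A priori estimates}

A subscript $\epsilon$ denotes convolution in space, of a periodic function or measure, with $\epsilon^{-d}k(\cdot/\epsilon)$. Here $k(z)=c\exp(-\sqrt{1+|z|^2})$ has integral one on $\R^d$. Note that $k>0$ and $|\nabla k|\le k$. For a weak solution, $\rho_\epsilon$ is smooth in space and bounded away from zero, and $\partial_t\rho_\epsilon=\dv J_\epsilon$.

Under (P), the following bound lets us remove the mollification. Let $\rho,\gamma$ be weak solutions with controls $\eta,\tilde\eta$ and fluxes $J,\tilde J$, and suppose that $\int_s^t(I(\rho)+I(\gamma))dr<\infty$. Put
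\[
N=\mathbf 1_{\{\rho+\gamma>0\}}\big(|\xi(\rho)|^2+|\xi(\gamma)|^2+|\eta|^2+|\tilde\eta|^2\big).
\]
Let $M_\rho,M_\gamma$ be the maximal functions of Lemma~\ref{moll}. That lemma and the Cauchy--Schwarz inequality give $|J_\epsilon|\le C(W(\rho_\epsilon)+\epsilon M_\rho)\sqrt{N_\epsilon}$, and likewise for $\tilde J_\epsilon$. On the set where $\frac12\le\rho_\epsilon/\gamma_\epsilon\le2$, we have $W(\rho_\epsilon)\asymp W(\gamma_\epsilon)$. On this set, therefore,
\begin{equation}\label{dom}
\big(|\nabla\log\rho_\epsilon|+|\nabla\log\gamma_\epsilon|\big)\big(|J_\epsilon|+|\tilde J_\epsilon|\big)\le C(M_\rho+M_\gamma)\sqrt{N_\epsilon}.
\end{equation}
The right side converges a.e.\ and in $L^1((s,t)\times\cO)$, and its limit vanishes on $\{\rho=\gamma=0\}$. It can thus serve as the majorant in the generalized dominated convergence theorem. Moreover, by Lemma~\ref{moll},
\begin{equation}\label{vlim}
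\nabla\log\rho_\epsilon\to v_\rho:=\frac{\xi(\rho)}{\rho W'(\rho)}\qquad\text{a.e.\ on }\{\rho>0\}.
\end{equation}

\begin{lemma}\label{entropy}
Let $\rho$ be a weak solution with $\int_0^T\|\eta\|_2^2dt\le B$. Then $S(\rho(\cdot))$ is finite and absolutely continuous on every interval $[s,T]$, $s\ge0$, on which $I(\rho)$ is integrable. Its derivative is $A^\eta S(\rho)$. Moreover, there are $a>1$ and $C=C(B,T)$, independent of the initial measure, such that
\begin{gather}
\int_s^TI(\rho)\,dt\le C\log(1/s)\qquad(0<s\le\min\{T,\tfrac12\}),\label{log}\\
\int_0^T\big(\|J\|_1^a+\|\sigma(\rho)\|_2^2\big)dt\le C.\label{fluxint}
\end{gather}
\end{lemma}

\begin{proof}
Under (P), we start from
\[
S(\rho_\epsilon(t))-S(\rho_\epsilon(s))=-\int_s^t\!\int_\cO\rho_\epsilon U''(\rho_\epsilon)\nabla\log\rho_\epsilon\cdot J_\epsilon\,dx\,dr .
\]
Use \eqref{dom} with $\gamma=\rho$, and \eqref{vlim}. Since $\rho U''(\rho)\sigma(\rho)v_\rho=\xi(\rho)$ on $\{\rho>0\}$ and $\xi(\rho)=0$ a.e.\ on $\{\rho=0\}$, the right side tends to $\int_s^tA^\eta S\,dr$. By Jensen's inequality and lower semicontinuity, $S(\nu_\epsilon)\to S(\nu)$ for every $\nu\in\sfX$. As $S(\rho(t))<\infty$ for a.e.\ $t$ by Lemma~\ref{static}, the first claims follow.

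Under (L), we use the chain rule of \cite[Lemme 3.3]{Br}. It states that if $F$ is proper, convex and lower semicontinuous on a Hilbert space, $u\in W^{1,2}(s,T)$, and $g\in L^2(s,T)$ satisfies $g\in\partial F(u)$ a.e., then $F(u)$ is absolutely continuous with derivative $(g,\dot u)$. Take the space $H_{-1}(\cO)$ of mean-zero distributions, with $u=\rho-1$, $F=S(1+\cdot)$ extended by $+\infty$, and $g=-\partial_{xx}^2\log\rho$. Then $\|g\|_{-1}^2=I(\rho)$, $\|\dot u\|_{-1}\le\|J\|_2$ and $(g,\dot u)_{-1}=A^\eta S$.

Now put $y(t)=S(\rho(t))-\int_0^t\|\eta\|_2^2dr-t/2$. By \eqref{AS} and the bound $S\le C_0\log(2+I)$ of Lemma~\ref{static},
\[
y'\le-\tfrac14(2+I(\rho))\le-\tfrac14e^{y/C_0}.
\]
Thus $(e^{-y/C_0})'\ge1/(4C_0)$, and $y(s)\le C_0\log(4C_0/s)$. Since $\frac14\int_s^TI\,dt\le y(s)-y(T)\le y(s)+B+T/2$, we obtain \eqref{log}.

For $0<b<1$, H\"older's inequality now bounds the integral of $(1+I+\|\eta\|_2^2)^b$ over $[2^{-j}T,2^{1-j}T]$ by $Cj2^{-j(1-b)}$. Summing over $j\ge1$ and using \eqref{flux} gives \eqref{fluxint}.
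\end{proof}

\begin{lemma}\label{L1}
Assume (P). Let $\rho,\gamma$ be weak solutions on $[s,t]$ with controls $\eta,\tilde\eta$, and with $\int_s^t(I(\rho)+I(\gamma))dr<\infty$. For $0<\theta\le\frac12$,
\begin{align*}
\|\rho(t)-\gamma(t)\|_1\le{}&\|\rho(s)-\gamma(s)\|_1+\frac C\theta\int_s^t\|\eta-\tilde\eta\|_2^2dr\\
&+C\theta\Big(1+\int_s^t\big(I(\rho)+\|\eta\|_2^2\big)dr\Big),
\end{align*}
where $C$ depends only on $\Phi$ and $m$.
\end{lemma}

\begin{proof}
Choose a smooth convex function $b$ with $b(z)=|z-1|$ for $|z-1|\ge\theta$, with $0\le b(z)-|z-1|\le\theta$, and with $b''\le C/\theta$. Then $\int\gamma_\epsilon b(\rho_\epsilon/\gamma_\epsilon)dx$ differs from $\|\rho_\epsilon-\gamma_\epsilon\|_1$ by at most $\theta$. Writing $z=\rho_\epsilon/\gamma_\epsilon$, its time derivative is
\[
-\int_\cO zb''(z)(\nabla\log\rho_\epsilon-\nabla\log\gamma_\epsilon)\cdot(J_\epsilon-z\tilde J_\epsilon)\,dx .
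\]
Integrate in time and let $\epsilon\to0$, using \eqref{dom} and \eqref{vlim}. Where exactly one of $\rho,\gamma$ vanishes, the integrand is eventually zero. Where both vanish, it tends to zero. Elsewhere its limit is
\[
-zb''(z)(v_\rho-v_\gamma)\cdot(J-z\tilde J),\qquad z=\rho/\gamma .
\]

Since $J=\rho\Phi'(\rho)v_\rho+\sigma(\rho)\eta$, we have $J-z\tilde J=\rho\Phi'(\gamma)(v_\rho-v_\gamma)+E$, with
\[
E=\rho\big(\Phi'(\rho)-\Phi'(\gamma)\big)v_\rho+\big(\sigma(\rho)-z\sigma(\gamma)\big)\eta+z\sigma(\gamma)(\eta-\tilde\eta).
\]
For $|z-1|\le\theta$, condition (P) gives $\rho\Phi'(\gamma)\ge c\Phi(\rho)$ and
\[
|E|\le C\sqrt{\Phi(\rho)}\,\big(\theta|\xi(\rho)|+\theta|\eta|+|\eta-\tilde\eta|\big).
\]
By Young's inequality, the limiting integrand is at most $C\theta(|\xi(\rho)|^2+|\eta|^2)+C\theta^{-1}|\eta-\tilde\eta|^2$.
\end{proof}

\subsection{Uniqueness for measure data}

Lemma~\ref{L1} alone does not give uniqueness, because the initial measure is attained only narrowly. We shall write the difference of two solutions at an early time as the Laplacian of a potential plus an error of small mass. We then propagate a bound on the potential along the uncontrolled flow. At a much later time, this bound implies closeness in $L^1$. The next four lemmas assume (P).

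\begin{lemma}\label{average}
For a weak solution and $0<s<t\le T$,
\[
\int_\cO\beta\Big(\frac1{t-s}\int_s^t\Phi(\rho)\,dr\Big)dx\le C\Big(1+\int_s^t\big(I(\rho)+\|\eta\|_2^2\big)dr\Big),
\]
where $C$ depends only on $\Phi$ and $m$.
\end{lemma}

\begin{proof}
Put $F=\Phi(\rho)$, $P=\int_s^tF\,dr$ and $N=|\xi(\rho)|^2+|\eta|^2$. Then $|J_\epsilon|+|\nabla F_\epsilon|\le C\sqrt{F_\epsilon N_\epsilon}$. The function $\varphi(r)=P_\epsilon^{-1}\int_s^rF_\epsilon$ increases from $0$ to $1$, and $|\nabla\varphi|\le2P_\epsilon^{-1}\int_s^t|\nabla F_\epsilon|dr$. Hence, at each point of $\cO$,
\[
\int_s^t|J_\epsilon||\nabla\varphi|\,dr\le\frac C{P_\epsilon}\Big(\int_s^t\sqrt{F_\epsilon N_\epsilon}\,dr\Big)^2\le C\int_s^tN_\epsilon\,dr .
\]
Test the equation for $\rho_\epsilon$ with $\varphi$ and apply Fatou's lemma. This gives
\[
\int_{\{P>0\}}\frac1P\int_s^t\rho\,\Phi(\rho)\,dr\,dx\le1+C\int_s^t\|N\|_1dr .
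\]
For fixed $x$, the times at which $\Phi(\rho)\ge P/(2(t-s))$ contribute at least half of $P$. At these times, $\rho\ge c\beta(P/(t-s))$ by \eqref{comp}. The claim follows.
\end{proof}

\begin{lemma}\label{split}
Let $\rho,\gamma$ be weak solutions with the same initial measure $\mu$ and the same control $\eta$. For all small $s>0$, there are $Z\in L^{p/2}(\cO)$ and a signed measure $\nu$ such that $\rho(s)-\gamma(s)=\Delta Z+\nu$ and
\[
|\nu|(\cO)^2\le C\int_0^s\|\eta\|_2^2dr,\qquad\int_\cO\beta(|Z|/s)\,dx\le C\log(1/s),
\]
with $C$ independent of $s$.
\end{lemma}

\begin{proof}
Let $\omega^2=\int_0^s\|\eta\|_2^2dr\le1$, and put
\[
P_\pm=\int_0^s\big(\Phi(\rho)\pm\Phi(\gamma)\big)dr,\qquad F_\pm=\int_0^s\big(\sigma(\rho)\pm\sigma(\gamma)\big)\eta\,dr .
\]
These are integrable by \eqref{fluxint}, and
\[
\rho(s)+\gamma(s)-2\mu=\Delta P_++\dv F_+,\qquad\rho(s)-\gamma(s)=\Delta P_-+\dv F_- .
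\]
For smooth $\varphi$, set $L=\|\varphi\|_\infty+\|P_+\Delta\varphi\|_1$ and $Y^2=\int P_+|\nabla\varphi|^2dx$. By Cauchy--Schwarz, $\int|F_\pm||\nabla\varphi|dx\le C\omega Y$. Testing the first identity with $\varphi^2$ gives $2Y^2\le4L^2+CLY$. So $Y\le CL$, and
\[
|\langle\dv F_-,\varphi\rangle|\le C\omega\big(\|\varphi\|_\infty+\|P_+\Delta\varphi\|_1\big).
\]
Apply the Hahn--Banach theorem to the subspace of pairs $(\varphi,P_+\Delta\varphi)$ in $C(\cO)\times L^1(\cO)$. It yields
\[
\dv F_-=\nu+\Delta(gP_+),\qquad|\nu|(\cO)+\|g\|_\infty\le C\omega .
\]
Take $Z=P_-+gP_+$, so that $|Z|\le CP_+$. As $\Delta Z$ is a finite measure, and the Green function of $\cO$ lies in $L^{p/2}$ by \eqref{p}, we have $Z\in L^{p/2}$.

Let $P_j$ be the time average of $\Phi(\rho)+\Phi(\gamma)$ over $[2^{-j}s,2^{1-j}s]$. Then $P_+/s=\sum_{j\ge1}2^{-j}P_j\le C\sup_j2^{-j/2}P_j$. By \eqref{comp},
\[
\beta(|Z|/s)\le C\sum_{j\ge1}2^{-j/(2K)}\beta(P_j).
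\]
Lemma~\ref{average}, \eqref{comp} and \eqref{log} give $\int\beta(P_j)dx\le C(j+\log(1/s))$. Summing completes the proof.
\end{proof}

For smooth positive data, the equation $\partial_tu=\Delta\Phi(u)$ has a global smooth positive solution. Indeed, the maximum principle confines $u$ to a compact interval on which the equation is uniformly parabolic, and the classical theory \cite[Chapter V]{LSU} applies.

\begin{lemma}\label{potential}
Let $u_1,u_2$ be such solutions. Suppose that $u_1(0)-u_2(0)=\Delta Z_0$, where $Z_0$ is smooth and $|Z_0|\le\tau\min_i\Phi(u_i(0))$ for some $\tau>0$. Then for every $t\ge0$ there is a smooth $Z_t$ with
\[
u_1(t)-u_2(t)=\Delta Z_t,\qquad|Z_t|\le\max_{i=1,2}\int_t^{t+\tau}\Phi(u_i)\,dr .
\]
\end{lemma}

\begin{proof}
Put $Q_1(t)=Z_0+\int_0^t\Phi(u_1)dr$ and $Q_2(t)=\int_0^t\Phi(u_2)dr$. Then $u_i=u_2(0)+\Delta Q_i$, so both functions solve
\[
\partial_tQ=\Phi\big(u_2(0)+\Delta Q\big).
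\]
Since $\Phi$ is increasing, smooth sub- and super-solutions of this equation obey the maximum principle.

For $0\le t\le\tau$, both $Q=(t/\tau)Z_0$ and $Q=(1-t/\tau)Z_0$ are sub-solutions, because $u_2(0)+\Delta Q$ is a convex combination of $u_1(0)$ and $u_2(0)$. They start at $Q_2(0)$ and $Q_1(0)$, respectively. Hence $Q_2(\tau)\ge Q_1(0)$ and $Q_1(\tau)\ge Q_2(0)$. A second comparison gives $Q_2(t+\tau)\ge Q_1(t)$ and $Q_1(t+\tau)\ge Q_2(t)$. Take $Z_t=Q_1(t)-Q_2(t)$.
\end{proof}

\begin{lemma}\label{interp}
Let $\rho,\gamma\in\sfX$ have finite Fisher information, let $Z$ be smooth, and let $\lambda,\theta>0$. Then
\begin{multline*}
c\|\rho-\gamma\|_1^2\le\|\rho-\gamma-\Delta Z\|_1+\lambda\big(I(\rho)+I(\gamma)\big)\\
+\theta+\int_\cO\beta\Big(\frac{|Z|}{\theta\lambda}\Big)dx,
\end{multline*}
where $c$ depends only on $\Phi$ and $m$.
\end{lemma}

\begin{proof}
For $\kappa>0$, define the $H^1$ functions
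\[
a=W(\rho)+W(\gamma)+\kappa,\qquad\omega=\frac{W(\rho)-W(\gamma)}a,\qquad\zeta=\frac Z{\lambda a^2}.
\]
Let $\varphi$ be the truncation of $\omega+\zeta$ to $[-1,1]$, and put $G=|\xi(\rho)|+|\xi(\gamma)|$. We have $|\omega|\le1$, $|\nabla a|\le G$ and $|\nabla\omega|\le2G/a$.

Outside the set $\{|\omega+\zeta|<1\}$, $\nabla\varphi=0$ a.e. On this set $|\zeta|\le2$, and the inequality $-x\cdot y\le|x-y|^2/4$ gives
\[
-\nabla Z\cdot\nabla\varphi=-\lambda a^2\Big(\nabla\zeta+\frac{2\zeta\nabla a}a\Big)\cdot(\nabla\zeta+\nabla\omega)\le9\lambda G^2 .
\]
Therefore
\[
\langle\rho-\gamma,\varphi\rangle\le\|\rho-\gamma-\Delta Z\|_1+18\lambda\big(I(\rho)+I(\gamma)\big).
\]

Next, $|\varphi-\omega|\le\min\{2,|\zeta|\}$. Where $|\zeta|>\theta$, we have $a^2<|Z|/(\theta\lambda)$, and so $|\rho-\gamma|\le C\beta(|Z|/(\theta\lambda))$ by \eqref{comp}. Thus
\[
\langle\rho-\gamma,\omega\rangle\le\langle\rho-\gamma,\varphi\rangle+2\theta+C\int_\cO\beta\Big(\frac{|Z|}{\theta\lambda}\Big)dx .
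\]
As $\kappa\downarrow0$, the function $(\rho-\gamma)\omega$ increases. Because $rW'\ge cW$, its limit is at least $c(\rho-\gamma)^2/(\rho+\gamma)$ on $\{\rho+\gamma>0\}$. By Cauchy--Schwarz, the integral of this function is at least $\frac c2\|\rho-\gamma\|_1^2$.
\end{proof}

\begin{lemma}\label{unique}
Under Condition~\ref{cond}, two weak solutions $\rho,\gamma$ with the same initial measure and the same control coincide.
\end{lemma}

\begin{proof}
Under (L), we use the $H_{-1}$ contraction, as in \cite{FMZ}. For a.e.\ $t>0$,
\[
\frac d{dt}\|\rho-\gamma\|_{-1}^2=-\langle\rho-\gamma,\log\rho-\log\gamma\rangle\le0 .
\]
On the circle, $\|\cdot\|_{-1}$ metrizes $\sfX$ \cite[Section 1.3]{FMZ}. Hence $\rho=\gamma$.

Assume (P). Letting $\theta\to0$ in Lemma~\ref{L1} shows that $\|\rho(t)-\gamma(t)\|_1$ is nonincreasing on $(0,T]$. It suffices to show that it tends to zero along some sequence $t_n\to0$. Below, $n$ is large, constants do not depend on $n$, and $o(1)$ refers to $n\to\infty$.

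\emph{Step 1: a time window on which the control is small.} Consider the $n^2$ intervals $[e^{-jn},e^{-(j-1)n}]$, $n^2<j\le2n^2$. By \eqref{log}, the integral of $n^{-1}(I(\rho)+I(\gamma))+n^2\|\eta\|_2^2$ over their union is at most $Cn^2$. So one of them, say $[s,e^ns]$, satisfies
\begin{equation}\label{window}
\int_s^{e^ns}\big(I(\rho)+I(\gamma)\big)dr\le Cn,\qquad\int_s^{e^ns}\|\eta\|_2^2dr\le Cn^{-2}.
\end{equation}
Note that $\log(1/s)\le2n^3$. Put $\tau=e^{n/4}s$, and choose $t=t_n\in[e^ns/2,e^ns]$ with
\begin{equation}\label{goodt}
I(\rho(t))+I(\gamma(t))\le Cne^{-n}/s .
\end{equation}

\emph{Step 2: smooth comparison data.} Take $Z$ and $\nu=\nu^+-\nu^-$ from Lemma~\ref{split}. Then $\nu^+(\cO)=\nu^-(\cO)=o(1)$, and by \eqref{comp},
\[
\int_\cO\beta(|Z|/\tau)\,dx\le Cn^3e^{-n/(4K)}=o(1).
\]
We have $Z\in L^{p/2}$ and $\beta(z)\le C(1+z^{p/2})$. We can therefore choose $\epsilon=\epsilon_n$ so small that
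\[
\int_\cO\beta(|Z_\epsilon|/\tau)\,dx+\|\rho_\epsilon(s)-\rho(s)\|_1+\|\gamma_\epsilon(s)-\gamma(s)\|_1=o(1).
\]
Choose a smooth $g\ge2\beta(|Z_\epsilon|/\tau)$ with $\|g\|_1=o(1)$. Let $u_1,u_2$ be the uncontrolled solutions with data
\[
u_1(0)=\frac{(\rho(s)+\nu^-)_\epsilon+g}\Lambda,\qquad u_2(0)=\frac{(\gamma(s)+\nu^+)_\epsilon+g}\Lambda .
\]
Here $\Lambda=1+o(1)\in[1,2]$ is the common mass of the two numerators. These data are within $o(1)$ of $\rho(s)$ and $\gamma(s)$ in $L^1$. They satisfy the hypothesis of Lemma~\ref{potential} with $Z_0=Z_\epsilon/\Lambda$.

\emph{Step 3: propagation.} Apply Lemma~\ref{L1} on $[s,t]$ with $\tilde\eta=0$ and $\theta=n^{-3/2}$. By \eqref{window},
\[
\|\rho(t)-u_1(t-s)\|_1+\|\gamma(t)-u_2(t-s)\|_1\le o(1)+Cn^{-1/2}.
\]
Thus the function $\hat Z=Z_{t-s}$ of Lemma~\ref{potential} satisfies $\|\rho(t)-\gamma(t)-\Delta\hat Z\|_1=o(1)$. Since $[t-s,t-s+\tau]\subset[s,1]$, Lemma~\ref{average} and \eqref{log}, applied to $u_1$ and $u_2$, give
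\[
\int_\cO\beta(|\hat Z|/\tau)\,dx\le Cn^3 .
\]

\emph{Step 4: conclusion.} Apply Lemma~\ref{interp} with $\lambda=e^{3n/4}s$ and $\theta=e^{-n/4}$, so that $\theta\lambda=e^{n/4}\tau$. By \eqref{goodt} and \eqref{comp},
\[
\|\rho(t)-\gamma(t)\|_1^2\le o(1)+Cne^{-n/4}+Cn^3e^{-n/(4K)}=o(1).\qedhere
\]
\end{proof}

\subsection{Existence and stability for the controlled equation}

\begin{proof}[Proof of Theorem~\ref{PDE}]
Uniqueness is Lemma~\ref{unique}. Suppose next that $\rho^n$ are weak solutions with data $\mu^n\to\mu$ and controls $\eta^n\rightharpoonup\eta$. They are equicontinuous by \eqref{fluxint}. By \eqref{log} and Lemma~\ref{closure}, every uniform limit point is a weak solution with data $(\mu,\eta)$. By uniqueness, the whole sequence converges.

To construct solutions, we check that $\underline f=0$ is a super-solution for $h_1=0$. The function $\psi+\delta S\in D(H_0)$ attains its minimum at some $\rho$. Put $\varphi=\psi'(\rho)$. Differentiating $\psi$ along segments and using convexity of $S$, we see that $\rho$ also minimizes the strictly convex function $\langle\cdot,\varphi\rangle+\delta S$. Since $U'$ maps $(0,\infty)$ onto $\R$, this minimizer is the smooth density $(U')^{-1}(a-\varphi/\delta)$, where the constant $a$ normalizes the mass. Hence $\grad(\psi+\delta S)(\rho)=0$ and $H_1(-\psi-\delta S)(\rho)=0$, as required.

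Lemma~\ref{aim}(b) now gives a solution with $\int_0^TI(\rho)dt<\infty$ whenever $S(\mu)<\infty$ and $\eta\in C([0,T];L^2)$. By Lemma~\ref{entropy} and \eqref{AS}, it satisfies
\[
\int_0^TI(\rho)\,dt\le4S(\mu)+4\int_0^T\|\eta\|_2^2dt .
\]
Such data are dense, so the first paragraph gives existence in general. If $S(\mu)<\infty$, we approximate only the control, and the last bound passes to the limit.
\end{proof}

\subsection{The value function}

\begin{lemma}\label{exist}
For $h\in C(\sfX)$ and $\alpha>0$, the function $f=R_\alpha h$ is continuous and is a strong solution of \eqref{HJ}.
\end{lemma}

\begin{proof}
Comparison with $\eta=0$ restricts the supremum in \eqref{value} to the ball $\int_0^\infty e^{-t/\alpha}\|\eta\|_2^2dt\le4\|h\|_\infty$. This ball is compact and metrizable in the weak topology. By Theorem~\ref{PDE}, the term containing $h$ is jointly continuous in $(\mu,\eta)$, hence equicontinuous in $\mu$. The cost is lower semicontinuous and independent of $\mu$. So $f$ is continuous and optimal controls exist. Uniqueness and concatenation of controls give
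\begin{equation}\label{DPP}
f(\mu)=\max_\eta\Big\{\int_0^te^{-r/\alpha}\Big(\frac{h(\rho)}\alpha-\frac12\|\eta\|_2^2\Big)dr+e^{-t/\alpha}f(\rho(t))\Big\}.
\end{equation}

Let $f_0\in D(H_0)$, and let $\mu$ be any maximum point of $f-f_0$. Such points exist by compactness, and they have finite entropy. Adding a constant to $f_0$, we may assume that $f\le f_0$, with equality at $\mu$. By Theorem~\ref{PDE} and Lemma~\ref{entropy}, $f_0$ is absolutely continuous along every solution starting at $\mu$, with derivative $A^\eta f_0$. For an optimal control, \eqref{DPP} and \eqref{Hdef} give
\[
0\le\int_0^te^{-r/\alpha}\Big(\frac{h-f}\alpha+H_0f_0\Big)(\rho(r))\,dr .
\]
Divide by $t$ and let $t\to0$. Lemma~\ref{semi} yields $(f-h)(\mu)\le\alpha H_0f_0(\mu)$.

Likewise, let $f_1\in D(H_1)$ satisfy $f\ge f_1$, with equality at $\mu$. For a control $\eta\in L^2(\cO;\R^d)$ that is constant in time, \eqref{DPP} gives
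\[
0\ge\int_0^te^{-r/\alpha}\Big(\frac{h-f}\alpha+A^\eta f_1-\frac12\|\eta\|_2^2\Big)(\rho(r))\,dr .
\]
By Lemma~\ref{semi}, $\alpha^{-1}(f-h)(\mu)\ge A^\eta f_1(\mu)-\frac12\|\eta\|_2^2$. Taking the supremum over $\eta$ finishes the proof.
\end{proof}

Theorem~\ref{main} follows from Theorem~\ref{CMP} and Lemma~\ref{exist}.

\section{Failure of well-posedness at and below the critical exponent}\label{sec:sharp}

Brezis and Friedman \cite{BF} showed that fast diffusion with $0<q\le1-2/d$ does not spread a Dirac mass. We carry this obstruction over to the viscosity inequalities by a capacity argument.

\begin{lemma}\label{frozen}
Let $d$, $\Phi$ and $m$ be as in Theorem~\ref{sharp}, and let $h\in C(\sfX)$. Every continuous super-solution $f$ of \eqref{HJ} satisfies $f\ge h$.
\end{lemma}

\begin{proof}
By density, it suffices to prove the inequality at a measure $\mu$ with masses $a_1,\dots,a_n$ at distinct points $x_1,\dots,x_n$. Fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$. For small $r>0$, put
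\[
\varphi_i(x)=\chi\Big(\frac{\log|x-x_i|}{\log r}\Big).
\]
These functions are smooth, are supported in the disjoint closed balls $B_r(x_i)$, and equal one on $B_{r^2}(x_i)$. Differentiation gives
\begin{equation}\label{cap}
\int_\cO|\Delta\varphi_i|^{d/2}dx\le C|\log r|^{1-d/2},\qquad\|\nabla\varphi_i\|_2^2\le Cr^{d-2}.
\end{equation}
For $L>0$, let
\[
\psi(\rho)=L\sum_i(\langle\rho,\varphi_i\rangle-a_i)^2,\qquad\delta=|\log r|^{-1},\qquad f_1=-\psi-\delta S .
\]
Let $\rho=\rho_{L,r}$ be a minimum point of $f-f_1$ given by Definition~\ref{visc}. Spreading each mass $a_i$ uniformly over $B_{r^2}(x_i)$ gives a competitor with $\psi=0$ and $\delta S\le C$. Hence $\psi(\rho)\le C$, and
\begin{equation}\label{mass}
\rho(B_r(x_i))\ge a_i-CL^{-1/2},
\end{equation}
with $C$ independent of $L$ and $r$.

The super-solution inequality implies $I(\rho)<\infty$ and
\[
\alpha^{-1}(f-h)(\rho)\ge A^0f_1(\rho)=\tfrac\delta2I(\rho)+\langle\nabla\Phi(\rho),\nabla\psi'(\rho)\rangle .
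\]
If $q>0$, we integrate by parts and use H\"older's inequality. The right side is then at least $-(2q)^{-1}\|\Delta\psi'(\rho)\|_{1/(1-q)}$, and $1/(1-q)\le d/2$. If $q=0$, it is at least $-\|\nabla\psi'(\rho)\|_2^2/(8\delta)$. By \eqref{cap}, both bounds tend to zero as $r\to0$ with $L$ fixed.

Thus any limit point $\rho_L$ of $\rho_{L,r}$ satisfies $(f-h)(\rho_L)\ge0$. By \eqref{mass}, $\rho_L\to\mu$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Suppose that $f\in C(\sfX)$ is a solution. Use the sub-solution inequality with $f_0=\delta S$. Together with Lemma~\ref{frozen}, it gives a maximum point $\rho$ of $f-\delta S$ such that
\[
0\le(f-h)(\rho)\le-\tfrac12\alpha\delta(1-\delta)I(\rho).
\]
Hence $\rho$ is the uniform measure $1$, and $f(1)=h(1)$. It follows that $h\le f\le h(1)+\delta S$ for every $\delta\in(0,1)$. So $h\le h(1)$ on $\{S<\infty\}$, and by continuity on $\sfX$. This contradicts the assumption on $h$.
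\end{proof}

\appendix
\section{Some properties of densities with finite Fisher information}

\subsection{Bounds and compactness}

\begin{lemma}\label{static}
There are $\vartheta\in(0,1)$ and $C$ such that
\[
\|\sigma(\rho)\|_2^2\le C(1+I(\rho))^\vartheta,\qquad S(\rho)\le C\log(2+I(\rho))
\]
whenever $I(\rho)<\infty$. If $\rho_n\to\rho$ in $\sfX$ and $\sup_nI(\rho_n)<\infty$, then $I(\rho)<\infty$, $\sigma(\rho_n)\to\sigma(\rho)$ in $L^2$, and $\xi(\rho_n)\rightharpoonup\xi(\rho)$ in $L^2$. In particular, $I$ is lower semicontinuous.
\end{lemma}

\begin{proof}
Assume (P). The set $\{\rho\le2\}$ has measure at least $\frac12$. By \eqref{p} and the Sobolev--Poincar\'e inequality,
\[
\|W(\rho)\|_p\le C(1+I(\rho))^{1/2}.
\]
Also $W(r)\le C(1+r^{K/2})$, so $\int W(\rho)^{2/K}dx\le C$. As $2/K<2<p$, H\"older's inequality and \eqref{comp} give the first bound.

For $r\ge1$ we have $W(r)\ge cr^{q/2}$. With $a=pq/2>1$, it follows that $\int\rho^adx\le C(1+I(\rho))^{p/2}$. The second bound follows from $S(\rho)\le C\int\rho\log\rho\,dx$ and Jensen's inequality, which gives $\int\rho\log\rho\,dx\le(a-1)^{-1}\log\int\rho^adx$.

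If $I(\rho_n)$ is bounded, every subsequence has a further subsequence along which $W(\rho_n)$ converges weakly in $H^1$ and a.e. Since $\rho_n$ is bounded in $L^a$, it then converges in $L^1$, necessarily to $\rho$. Since $\sigma(\rho_n)$ is bounded in $L^p$, it converges in $L^2$. This proves the remaining claims.

Under (L), $\sigma=1$. A density with finite $I$ is continuous and takes the value $1$. Hence $\|\log\rho\|_\infty\le\sqrt{I(\rho)}$ and
\[
\|\sqrt\rho\|_\infty\le1+\tfrac12\|\sqrt\rho\,\xi(\rho)\|_1\le1+\tfrac12\sqrt{I(\rho)} .
\]
The claims follow from $S(\rho)\le\log\|\rho\|_\infty$ and the compact embedding $H^1(\cO)\subset C(\cO)$.
\end{proof}

\subsection{Mollification}

Assume (P). By \eqref{p}, there is $\ell\in[1,2)$ such that $W^{1,\ell}$ of a ball embeds in $L^p$. Regard functions on $\cO$ as periodic functions on $\R^d$. For $I(\rho)<\infty$, put
\[
M_\rho(x)=\sup_{R>0}\Big(\frac1{|B_R|}\int_{B_R(x)}|\xi(\rho)|^\ell dy\Big)^{1/\ell}.
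\]
The Hardy--Littlewood theorem gives $\|M_\rho\|_2^2\le CI(\rho)$.

\begin{lemma}\label{moll}
Let $I(\rho)<\infty$. Almost everywhere, and for all $\epsilon>0$,
\begin{gather*}
|\nabla\log\rho_\epsilon|\le C\min\Big\{\frac1\epsilon,\frac{M_\rho}{W(\rho_\epsilon)}\Big\},\\
\big((\sigma(\rho)^2)_\epsilon\big)^{1/2}\le C\big(W(\rho_\epsilon)+\epsilon M_\rho\big).
\end{gather*}
Moreover, \eqref{vlim} holds.
\end{lemma}

\begin{proof}
The bound $|\nabla\log\rho_\epsilon|\le1/\epsilon$ follows from $|\nabla k|\le k$. We may assume that $\rho$ is not constant, so that $M_\rho>0$. Let $x$ be a Lebesgue point of $\rho$, $w=W(\rho)$ and $\xi(\rho)$, with $M_\rho(x)<\infty$. Write $b=w(x)$ and $a=\epsilon M_\rho(x)$.

Apply the Sobolev--Poincar\'e inequality on the balls $B_{2^{-j}R}(x)$, $j\ge0$, and telescope their averages. This shows that the average of $|w-b|^p$ over $B_R(x)$ is at most $(CRM_\rho(x))^p$. Since $k\le C\sum_{j\ge1}e^{-j}\mathbf 1_{B_j}$, we obtain
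\begin{equation}\label{poinc}
(|w-b|^p)_\epsilon(x)\le Ca^p .
\end{equation}
We also have, for $r\ge0$ and $r_0>0$,
\begin{equation}\label{ratio}
|r/r_0-1|\le C(|y|+|y|^p),\qquad y=W(r)/W(r_0)-1 .
\end{equation}
For $r\le2r_0$ this follows from $rW'\asymp W$. For $r\ge2r_0$ we have $y\ge c$ and $r/r_0\le C(1+y)^{2/q}$, and $2/q<p$.

Suppose first that $a\le c_0b$, where $c_0$ is a small constant. Then $b>0$. Use \eqref{poinc} and \eqref{ratio} with $r_0=\rho(x)$ to get
\[
(|\rho/r_0-1|)_\epsilon(x)\le Ca/b\le\tfrac12 .
\]
Hence $\rho_\epsilon(x)\asymp r_0$ and $W(\rho_\epsilon(x))\asymp b$. Moreover,
\[
|\nabla\rho_\epsilon(x)|\le\epsilon^{-1}(|\rho-r_0|)_\epsilon(x)\le Cr_0M_\rho(x)/b,
\]
and $(w^2)_\epsilon(x)\le Cb^2$. Both estimates follow.

If $a>c_0b$, then \eqref{poinc} gives $(w^p)_\epsilon(x)\le Ca^p$, which proves the second estimate. Taking $r_0=W^{-1}(a)$ in \eqref{ratio} gives $\rho_\epsilon(x)\le Cr_0$, and so $W(\rho_\epsilon(x))\le Ca$. Thus $1/\epsilon\le CM_\rho(x)/W(\rho_\epsilon(x))$, which proves the first.

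Finally, let $b>0$. For all $y\ge0$,
\[
\Big|W^{-1}(y)-\rho(x)-\frac{y-b}{W'(\rho(x))}\Big|\le C_b\big(|y-b|^2+|y-b|^p\big).
\]
Substitute $y=w$ and convolve with the gradient of the kernel. By \eqref{poinc},
\[
\nabla\rho_\epsilon(x)=\frac{(\xi(\rho))_\epsilon(x)}{W'(\rho(x))}+O(\epsilon)\qquad(\epsilon\to0).
\]
Dividing by $\rho_\epsilon(x)\to\rho(x)$ gives \eqref{vlim}.
\end{proof}

\end{document}
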